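\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$\medskip}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Symplectic capacity and sharp selfdual variational principles\\ for convex Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The selfdual variational principle of Ghoussoub and Moameni solves convex Hamiltonian systems on $[0,T]$ under two families of nonlinear boundary conditions, when the Hamiltonian grows at most like $\frac\beta2|u|^2$ with $\beta<\frac{\pi}{2T}$. We remove the growth condition. It is enough that the oscillation of the data on a single symmetric convex body be at most one half (first family) or one quarter (second family) of the symplectic capacity of that body. Both constants are optimal for every body. Under quadratic growth, the exact range for the first family is $\beta<\frac\pi T$. For the second family it is $\beta\le\frac\pi{2T}$ with three or more degrees of freedom, and it is strictly larger with one or two.
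\end{abstract}

\section{Introduction}

Boundary value problems for convex Hamiltonian systems are classically treated by duality \cite{C1,AE,CE}. An approach in which the solutions are the zeros of a nonnegative selfdual functional was developed by Ghoussoub and Moameni in \cite{GM1,GM2}, and extended to partial differential equations in \cite{GM3}. It reaches nonlinear boundary conditions, even non-Lagrangian ones, but it requires a global quadratic bound with a small constant. In this paper we replace that bound by a sharp condition on one bounded set, and we also determine how large the constant may be. The system is
\begin{equation}\label{HS}
-J\dot u(t)\in\partial\phi(t,u(t))\qquad\text{for a.e. }t\in[0,T],
\end{equation}
on $X=\R^N\times\R^N$, where $J(p,q)=(-q,p)$. Throughout, $\phi:[0,T]\times X\to\R$ is convex in $x$ for each $t$ and integrable in $t$ for each $x$, while $\psi:X\to\R\cup\{+\infty\}$ is proper, convex and lower semi-continuous. Writing
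\[
d_u=u(T)-u(0),\qquad m_u=\tfrac12\big(u(0)+u(T)\big),
\]
we consider the two boundary conditions
\begin{align}
-Jm_u&\in\partial\psi(d_u),\label{BC1}\\
Ju(T)&\in\partial\psi(u(0)).\label{BC2}
\end{align}
Let $A^1_X$ be the space of absolutely continuous arcs $u:[0,T]\to X$, and let $A^2_X$ consist of those with $\dot u\in L^2$. The functionals of \cite{GM1} are
\begin{align*}
J_1(u)&=\int_0^T\big[\phi(t,u)+\phi^*(t,-J\dot u)+\ip{J\dot u}{u}\big]dt+\ip{d_u}{Jm_u}+\psi(d_u)+\psi^*(-Jm_u),\\
J_2(u)&=\int_0^T\big[\phi(t,u)+\phi^*(t,-J\dot u)+\ip{J\dot u}{u}\big]dt+\ip{Ju(0)}{u(T)}+\psi(u(0))+\psi^*(Ju(T)).
\end{align*}
By Fenchel's inequality they are nonnegative, and their zeros are the solutions of \eqref{HS} that satisfy \eqref{BC1} and \eqref{BC2} respectively. Theorem 1.2 of \cite{GM1} states that both have a zero in $A^2_X$ if $0<\beta<\frac\pi{2T}$ and the following conditions hold:
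\begin{description}
\item[$(B_1)$] $-\alpha(t)\le\phi(t,x)\le\frac\beta2|x|^2+\gamma(t)$ for some nonnegative $\alpha,\gamma\in L^2(0,T)$.
\item[$(B_2)$] $\int_0^T\phi(t,x)\,dt\to+\infty$ as $|x|\to\infty$.
\item[$(B_3)$] $\inf\psi>-\infty$ and $\psi(0)<+\infty$.
\end{description}
Our substitute for $(B_1)$ involves the following quantities.

\begin{definition}\rm
A {\it symmetric body} is a compact convex set $C=-C\subset X$ with nonempty interior. Let $h_C$ be its support function. The {\it capacity} of $C$ is
\[
c(C)=\inf\frac{\big(\int_0^Th_C(-J\dot u)\,dt\big)^2}{2\int_0^T\ip{-J\dot u}{u}\,dt},
\]
where the infimum is over the closed arcs for which the denominator is positive. We also set
\[
\osc_C\phi=\int_0^T\Big(\max_{C}\phi(t,\cdot)-\inf_X\phi(t,\cdot)\Big)dt,\qquad E(C)=\osc_C\phi+\psi(0)-\inf\psi .
\]
\end{definition}
The first formula is Clarke's dual expression for the Ekeland--Hofer--Zehnder capacity (see \cite{C1,AO}). For the ball of radius $R$ it gives $c(B_R)=\pi R^2$. Our main result is the following.

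\begin{theorem}\label{main}
Assume $(B_2)$ and $(B_3)$, and let $C$ be a symmetric body.
\begin{enumerate}
\item[(1)] If $E(C)\le\frac12c(C)$, then $J_1$ attains the minimum value zero on $A_X^1$, at a solution of \eqref{HS}, \eqref{BC1}.
\item[(2)] If $E(C)\le\frac14c(C)$, then $J_2$ attains the minimum value zero on $A_X^1$, at a solution of \eqref{HS}, \eqref{BC2}.
\item[(3)] For every $N$, $T$ and $C$, statements (1) and (2) become false if $\frac12$, respectively $\frac14$, is replaced by a larger number.
\end{enumerate}
The solutions belong to $A^2_X$ whenever $\phi(\cdot,x)\in L^2(0,T)$ for all $x$.
\end{theorem}

No bound is placed on the growth of $\phi$ outside $C$. Under $(B_1)$ we have $E(B_R)\le\frac12\beta TR^2+O(1)$. Taking $R$ large, we recover the theorem of \cite{GM1} and double its range of $\beta$ for $J_1$. Our second result describes the quadratic case more precisely. For $k\in[0,\infty]$ put
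\[
\theta_k=\pi+2\arctan(2k)\in[\pi,2\pi].
\]

\begin{theorem}\label{quad}
Fix $\beta>0$, and call the data $(\phi,\psi)$ admissible if $(B_1)$, $(B_2)$ and $(B_3)$ hold.
\begin{enumerate}
\item[(1)] $J_1$ has a zero in $A_X^2$ for all admissible data if and only if $\beta<\frac\pi T$. More generally, it has one for all admissible data with $\liminf_{|x|\to\infty}2\psi(x)/|x|^2\ge k$ if and only if $\beta T<\theta_k$.
\item[(2)] If $N\ge3$, then $J_2$ has a zero in $A_X^2$ for all admissible data if and only if $\beta\le\frac\pi{2T}$.
\item[(3)] There is an absolute constant $\kappa_0>\frac\pi2$ such that, if $N\le2$ and $\beta T\le\kappa_0$, then $J_2$ has a zero in $A_X^2$ for all admissible data.
\end{enumerate}
\end{theorem}
Part (3) is proved by compactness. We do not determine the best constant there, and only show that it lies in $(\frac\pi2,\pi]$. The standard boundary conditions give the following sharp thresholds.
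\begin{itemize}
\item Anti-periodic orbits ($J_1$ with $\psi=0$): $\osc_C\phi\le\frac12c(C)$, or $\beta<\frac\pi T$.
\item Skew-periodic orbits $u(0)=Ju(T)$ ($J_1$ with $\psi=\frac14|x|^2$): $\beta<\frac{3\pi}{2T}$.
\item Periodic orbits ($J_1$ with the indicator function of $\{0\}$): $\osc_C\phi\le c(C)$ (Remark \ref{periodic}), or $\beta<\frac{2\pi}T$.
\item An orbit with $u(0)=0$ defined on all of $[0,T]$ ($J_2$ with the indicator function of $\{0\}$): $\osc_C\phi\le\frac14c(C)$.
\end{itemize}
The periodic range $\beta<\frac{2\pi}T$ is classical \cite[Theorem 3.1]{MW}. It was extended in \cite{AMM} and \cite{DM} to anisotropic upper bounds, which are still imposed on the whole space. The idea of looking for a {\it local} minimum of the dual action, which we use for $J_1$, comes from the work of Ekeland \cite{E} and Clarke \cite{C2} on periodic orbits. Here the minimum is confined by an isoperimetric inequality, and this produces the exact constant. Condition \eqref{BC2} need not be Lagrangian, so for $J_2$ we combine the same inequality with the selfduality of \cite{G} and a fixed point argument.

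Theorem \ref{main} is proved in Section 2 and Theorem \ref{quad} in Section 3. The paper ends with a version that assumes neither lower bounds nor $(B_2)$, and whose hypothesis is also necessary for strictly convex Hamiltonians.

\section{Hamiltonian systems with no growth condition}

\subsection{Isoperimetric inequalities on path space}

Fix a symmetric body $C$ and write $c=c(C)$. For $w\in L^1=L^1(0,T;X)$ set
\[
Kw(t)=\frac J2\Big(\int_0^tw-\int_t^Tw\Big),\quad Dw=J\int_0^Tw,\quad Q(w)=\int_0^T\ip{Kw}{w}\,dt,\quad L(w)=\int_0^Th_C(w)\,dt .
\]
Every arc is uniquely of the form $u=Kw+m$, with $w=-J\dot u$, $m=m_u$ and $d_u=Dw$. The bilinear form $\int\ip{Kw}{w'}$ is symmetric, $\|Kw\|_\infty\le\frac12\|w\|_1$, and $L$ is an equivalent norm on $L^1$. In particular $c>0$. If $w_n\rightharpoonup w$ in $L^1$, then $(w_n)$ is uniformly integrable, so that $Kw_n\to Kw$ uniformly and $Q(w_n)\to Q(w)$. Finally, $D$, $Q$ and $L$ depend only on the oriented curve traced by $u$. When comparing them we may therefore assume that $T=1$ and that $h_C(w)$ is constant.

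The next proposition is essentially the theorem of Akopyan and Karasev \cite{AK} on symmetric closed characteristics of least action. We include a proof, which uses their cutting argument.

\begin{proposition}\label{iso}
We have $Q(w)\le L(w)^2/c$ for all $w\in L^1$. Moreover, there is a Lipschitz arc $\zeta:[0,1]\to\partial C$ with $\zeta(1)=-\zeta(0)$ such that $p=-J\dot\zeta$ satisfies $\ip{p}{\zeta}=h_C(p)=c$ almost everywhere.
\end{proposition}

\paragraph{Proof:} The arc $Kw$ followed by $-Kw$ is a closed curve, for which both $Q$ and $L$ are doubled. Hence $2Q(w)\le(2L(w))^2/2c$, which is the inequality. Conversely, cut a closed curve into two arcs of equal length $L$. They have the same endpoints, hence the same $m$, and so their values of $Q$ add up to that of the closed curve. One of them carries at least half of it. Therefore $\sup Q/L^2=1/c$.

Take $T=1$. The maximum of $Q$ on the weakly compact set $\{w;\ h_C(w)\le1\text{ a.e.}\}$ is then $1/c$, and a maximizer $w$ has $h_C(w)=1$ a.e. For $w'\in L^1$ and $s>0$ we have $cQ(w+sw')\le(1+sL(w'))^2$. Letting $s\to0$ gives $\int\ip{cKw}{w'}\le L(w')$. Thus $\zeta=cKw$ takes its values in $C$, and $p=cw$ satisfies $\ip p\zeta\le h_C(p)=c$. Since $\int_0^1\ip p\zeta=c^2Q(w)=c$, equality holds a.e., and so $\zeta$ lies on $\partial C$.\done

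For $\psi=\frac k2|x|^2$, condition \eqref{BC1} reads $(2k+J)u(T)=(2k-J)u(0)$, that is,
\begin{equation}\label{rot}
u(T)=e^{\theta_kJ}u(0).
\end{equation}
This remains true for $k=\infty$, if $\psi$ is then understood to be the indicator function of $\{0\}$.

\begin{proposition}\label{chord}
For $0\le k<\infty$ and $w\in L^1$, we have $Q(w)\le\theta_k^{-1}\|w\|_1^2+k|Dw|^2$.
\end{proposition}

\paragraph{Proof:} Let $T=1$ and let $|w|$ be constant. We must show that the quadratic form $B(w)=\theta_k^{-1}\|w\|_2^2+k|Dw|^2-Q(w)$ is nonnegative. Since $0<\theta_k<2\pi$, there is an arc $u_0=e^{\theta_ktJ}a$ with $d_{u_0}=Dw$. Put $w_0=-J\dot u_0=\theta_ku_0$. Then $Kw_0=u_0-m_{u_0}$, and $kDw_0=-Jm_{u_0}$ by \eqref{rot}. The polar form of $B$ thus satisfies $B(w_0,w')=\ip{m_{u_0}}{\int w'}-\ip{Jm_{u_0}}{Dw'}=0$ for all $w'$. Hence $B(w)=B(w-w_0)$. As $D(w-w_0)=0$, Wirtinger's inequality gives $Q(w-w_0)\le\frac1{2\pi}\|w-w_0\|_2^2$, and the claim follows.\done

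\subsection{A variational principle for general boundary Lagrangians}

Following \cite{G}, a proper convex lower semi-continuous function $G$ on $X\times X$ is {\it anti-selfdual} if $G^*(p,x)=G(-x,-p)$. Equivalently,
\begin{equation}\label{asd}
G(x,p)=\sup_{x',p'}\big\{-\ip{x}{p'}-\ip{x'}{p}-G(x',p')\big\}.
\end{equation}
This implies $G(x,p)\ge-\ip xp$ and $G\ge-G(0,0)$. For such a $G$, and for $v\in C([0,T];X)$, $w\in L^1$ and $d,m\in X$, define
\[
\Gamma(v,d,m)=\int_0^T\phi(t,v+m)\,dt+G(d,Jm),\qquad
F_v(w,m)=\Gamma(v,Dw,m)+\int_0^T\big[\phi^*(t,w)-\ip vw\big]dt .
\]
Since $\ip{Dw}{Jm}=\int\ip wm$, we have $F_v\ge0$, and $F_v(w,m)=0$ if and only if
\begin{equation}\label{zero}
w\in\partial\phi(t,v+m)\ \text{ a.e.}\qquad\text{and}\qquad G(Dw,Jm)=-\ip{Dw}{Jm}.
\end{equation}
The selfdual functional associated with $G$ is
\[
I_G(Kw+m)=F_{Kw}(w,m).
\]
It equals $J_1$ for $G_1(x,p)=\psi(x)+\psi^*(-p)$. It equals $J_2$ for
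\[
G_2(x,p)=G_1\big(-Jp-\tfrac12x,\,-p-\tfrac12Jx\big),\qquad\text{that is,}\qquad G_2(d,Jm)=\psi\big(m-\tfrac d2\big)+\psi^*\big(J(m+\tfrac d2)\big).
\]
The linear substitution defining $G_2$ preserves the nondegenerate quadratic form $\ip xp$. By \eqref{asd}, $G_2$ is therefore anti-selfdual along with $G_1$. In both cases $G(0,0)=\psi(0)-\inf\psi$. In this subsection and the next we assume:
\begin{description}
\item[$(H_1)$] $I_G(0)<\infty$, that is, $\int_0^T\inf_X\phi(t,\cdot)\,dt>-\infty$ and $G(0,0)<\infty$.
\item[$(H_2)$] $I_G$ is coercive on constant arcs, that is, $\Gamma(0,0,m)\to+\infty$ as $|m|\to\infty$.
\end{description}
For $G_1$ and $G_2$, these follow from $E(C)<\infty$ and $(B_2)$.

The function $\mu_r(t)=\max_{|x|\le r}|\phi(t,x)|$ is integrable for each $r$. Indeed, $\phi(t,\cdot)$ is bounded above on $B_r$ by its values at the vertices of a cube, and $\phi(t,x)\ge2\phi(t,0)-\phi(t,-x)$. We have
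\begin{equation}\label{mu}
\phi^*(t,w)\ge r|w|-\mu_r(t),\qquad\text{and}\qquad |w|\le2\mu_{r+1}(t)\ \text{ if } w\in\partial\phi(t,x),\ |x|\le r .
\end{equation}
If $\phi(\cdot,x)\in L^2$ for all $x$, then $\mu_r\in L^2$, which proves the last assertion of Theorem \ref{main}. By Fatou's lemma and convexity, $w\mapsto\int\phi^*(t,w)$ is weakly lower semi-continuous on $L^1$. It follows that $F_v(w,m)$ is sequentially lower semi-continuous when $v$ converges uniformly, $w$ weakly, and $m$ in $X$.

\begin{lemma}\label{mbound}
If $\|v_n\|_\infty$, $|d_n|$ and $\Gamma(v_n,d_n,m_n)$ are bounded above, then $(m_n)$ is bounded.
\end{lemma}

\paragraph{Proof:} Otherwise we may assume that $|m_n|\to\infty$ and $m_n/|m_n|\to\hat m$. Let $b$ be an upper bound for $\Gamma(0,0,0)$ and all the $\Gamma(v_n,d_n,m_n)$. For $s>0$ and $n$ large, convexity gives $\Gamma\big(\frac s{|m_n|}(v_n,d_n,m_n)\big)\le b$. In the limit $\Gamma(0,0,s\hat m)\le b$ for all $s>0$, contrary to $(H_2)$.\done

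\begin{lemma}\label{frozen}
For each $r>0$ there is $r'$ such that, whenever $\|v\|_\infty\le r$, the zero set of $F_v$ is nonempty, convex, and contained in $\{|m|\le r'\}$.
\end{lemma}

\paragraph{Proof:} Convexity is clear. Consider the finite convex function $g(m)=\int\phi(t,v+m)\,dt$, and put $f=f_1+f_2$ on $X\times X$, where
\[
f_1(a,m)=g^*(a)+g(m)\ge\ip am,\qquad f_2(a,m)=G(Ja,Jm)\ge-\ip am .
\]
By $(H_1)$, $g$ and $G$ are bounded below independently of $v$, and $f(0,0)<\infty$. Also $g^*(a)\ge|a|-\int\mu_{r+1}$. On a sublevel set $\{f\le b\}$ we thus get a bound on $a$, and then on $m$ by Lemma \ref{mbound}. These bounds are uniform for $\|v\|_\infty\le r$.

Hence $f$ attains its minimum and $f^*$ is finite near the origin. Now $f^*$ is the closure of the inf-convolution of $f_1^*$ and $f_2^*$, so the two agree at the origin \cite[Theorems 16.4 and 7.4]{R}. Since $f_1^*(m,a)=f_1(a,m)$ and $f_2^*(-m,-a)=f_2(a,m)$, we obtain
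\[
-\min f=f^*(0)=\inf_{a,m}\big\{f_1^*(m,a)+f_2^*(-m,-a)\big\}=\min f .
\]
So $\min f=0$, and at a minimizer $a\in\partial g(m)$ and $G(Ja,Jm)=-\ip am$. The set $\partial g(m)$ consists of the integrals of the measurable selections of $\partial\phi(t,v(t)+m)$ \cite[Theorem 2.7.2]{C3}. A selection $w$ with $\int w=a$ satisfies \eqref{zero}. Conversely, \eqref{zero} implies $f(\int w,m)=0$, which gives the bound on $m$.\done

\begin{lemma}\label{fixed}
Let $\tau:L^1\to(0,1]$ be weakly sequentially continuous, and suppose that $\|\tau(w)Kw\|_\infty\le r$ for all $w$. Then $F_{\tau(w)Kw}(w,m)=0$ for some $(w,m)$.
\end{lemma}

\paragraph{Proof:} The set ${\cal K}=\{w;\ |w|\le2\mu_{r+r'+1}\text{ a.e.}\}$ is convex, and it is compact and metrizable in the weak topology of $L^1$. For $w\in{\cal K}$, let $S(w)$ be the set of all $w'$ such that $F_{\tau(w)Kw}(w',m)=0$ for some $m$. By Lemma \ref{frozen}, \eqref{zero} and \eqref{mu}, it is a nonempty convex subset of ${\cal K}$. The graph of $S$ is closed, because $|m|\le r'$ and $F$ is lower semi-continuous. The Kakutani--Fan--Glicksberg theorem \cite{Gl} gives a point $w\in S(w)$.\done

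Part (2) of Theorem \ref{main} is the case $G=G_2$ of the following statement.

\begin{proposition}\label{quarter}
Let $G$ be any anti-selfdual Lagrangian, and assume $(H_1)$ and $(H_2)$. If $\osc_C\phi+G(0,0)\le c/4$, then $I_G$ has a zero in $A^1_X$.
\end{proposition}

\paragraph{Proof:} Choose $r$ such that $L(w)\le c/2$ implies $\|Kw\|_\infty\le r$, and apply Lemma \ref{fixed} with
\[
\tau(w)=1/\max\big\{1,\ 4Q(w)/c,\ \|Kw\|_\infty/r\big\}.
\]
We have the elementary inequality
\begin{equation}\label{hC}
\phi^*(t,w)\ge h_C(w)-\max_C\phi(t,\cdot).
\end{equation}
The resulting pair $(w,m)$ therefore satisfies
\[
0=F_{\tau(w)Kw}(w,m)\ge L(w)-\osc_C\phi-G(0,0)-\tau(w)Q(w)\ge L(w)-\frac c2 .
\]
Hence $\|Kw\|_\infty\le r$, and $Q(w)\le c/4$ by Proposition \ref{iso}. This means that $\tau(w)=1$, so $I_G(Kw+m)=0$.\done

\subsection{Boundary conditions deriving from a potential}

For $G=G_1$, a dual action is available and we gain a factor of two.

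\begin{proposition}\label{half}
Assume $(H_1)$ and $(H_2)$ for $G=G_1$. Suppose that $\kappa>0$ and $b\in\R$ satisfy
\[
\frac12Q(w)-\psi(Dw)\le\frac{L(w)^2}{2\kappa}+b\quad\text{for all }w\in L^1,\qquad\text{and}\qquad \osc_C\phi+\psi(0)+b\le\frac\kappa2 .
\]
Then $J_1$ has a zero in $A^1_X$.
\end{proposition}

\paragraph{Proof:} Put $\Psi(w)=\int\phi^*(t,w)\,dt+\psi(Dw)$ and $\chi=\Psi-\frac12Q$. We minimize $\chi$ on the ball $\{L\le\kappa\}$, noting that $\chi(0)<\infty$. On this ball $\psi(Dw)-\frac12Q(w)$ is bounded below, so $\int\phi^*(t,w_n)\le b'$ along a minimizing sequence. By \eqref{mu}, for every measurable set $A$ and every $r>0$,
\[
r\int_A|w_n|\le b'+\int_0^T\mu_0+\int_A\mu_r .
\]
Thus $(w_n)$ is uniformly integrable, and a subsequence converges weakly to a minimizer $w$. If $L(w)=\kappa$, then \eqref{hC} and the hypotheses give
\[
\chi(w)\ge\kappa-\int_0^T\max_C\phi\,dt-\frac\kappa2-b\ge-\int_0^T\inf_X\phi\,dt+\psi(0)=\chi(0),
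\]
so that $0$ is also a minimizer. We may therefore assume that $L(w)<\kappa$.

Let $v=Kw$. For any $w'\in L^1$ and small $s>0$, the convexity of $\Psi$ yields
\[
0\le\chi(w+s(w'-w))-\chi(w)\le s\Big(\Psi(w')-\Psi(w)-\int_0^T\ip v{w'-w}\Big)-\frac{s^2}2Q(w'-w).
\]
Hence $w$ minimizes $\Psi-\int\ip v\cdot$ over all of $L^1$. Now the variables separate in
\[
F_v(w',m)=\Big[\Psi(w')-\int_0^T\ip v{w'}\Big]+\Big[\int_0^T\phi(t,v+m)\,dt+\psi^*(-Jm)\Big].
\]
By Lemma \ref{frozen} this vanishes at some $(w',m)$. It then vanishes at $(w,m)$ as well, that is, $J_1(Kw+m)=0$.\done

\paragraph{Proof of Theorem \ref{main}, Part (1):} By Proposition \ref{iso}, we can apply Proposition \ref{half} with $\kappa=c$ and $b=-\inf\psi$.\done

\subsection{Examples}

We now prove Part (3) of Theorem \ref{main}. Replacing $\phi(t,x)$ by $\lambda\phi(\lambda t,x)$ and $T$ by $T/\lambda$ preserves solvability, $E(C)$ and $\beta T$. We are thus free to choose the time interval, here and in Section 3. Let $\zeta$ and $p$ be as in Proposition \ref{iso}. We shall use the identity
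\begin{equation}\label{green}
\int_0^1\ip{-J\dot u}{z}\,dt-\int_0^1\ip{-J\dot z}{u}\,dt=\ip{Ju(0)}{z(0)}-\ip{Ju(1)}{z(1)},
\end{equation}
whose right side vanishes when the arcs $u$ and $z$ both satisfy \eqref{rot}.

\paragraph{The constant $\frac12$.} Take $T=1$, $\psi=0$ and
\[
\phi(t,x)=\frac1{2c}\big(\ip{p(t)}x+\eps\big)^2+\delta|x|,\qquad 0<\delta\max_C|x|<\eps .
\]
Then $(B_2)$ holds and $E(C)\le(c+\eps)^2/2c+\eps$, which tends to $c/2$ as $\eps\to0$. A solution would be anti-periodic and satisfy $-J\dot u=c^{-1}(\ip pu+\eps)p+\delta\sigma$ with $|\sigma|\le1$. Identity \eqref{green} with $z=\zeta$ then gives $\eps+\delta\int\ip\sigma\zeta=0$, which is impossible.

\paragraph{The constant $\frac14$.} Take $T=3$ and let $\psi$ be the indicator function of $\{0\}$, so that \eqref{BC2} means $u(0)=0$. We construct $\phi\ge0$ for which the orbit of the origin blows up.

Let $\lambda>\frac12$ and $y=\lambda(\zeta-\zeta(0))$. Choose a convex function $g$ with Lipschitz derivative such that $g'(0)=1$ and $0\le g(s)\le s_++\eps$. On $[0,1]$ set
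\[
\phi(t,x)=\lambda\, g\big(\ip{p(t)}{x-y(t)}\big).
\]
The unique solution starting at $0$ is $y$, and $y_1=y(1)=-2\lambda\zeta(0)\notin C$. For $x\in C$,
\[
\ip p{x-y}\le(1-\lambda)c+\lambda\ip p{\zeta(0)}\le\lambda\big(c+\ip p{\zeta(0)}\big).
\]
The last expression is nonnegative, and its integral is $\lambda c$ because $\int_0^1p=2J\zeta(0)$. Hence $\int_0^1\max_C\phi\,dt\le\lambda^2c+\lambda\eps$.

Split $(1,2)$ into consecutive intervals $I_1,I_2,\dots$ accumulating at $2$. Suppose that the orbit enters $I_n$ at a point $y_n\notin nC$. Pick $a_n$ with $\ip{a_n}{y_n}>nh_C(a_n)$, and set
\[
\phi(t,x)=b_n\big(\ip{a_n}x-nh_C(a_n)\big)_+^2\qquad\text{for }t\in I_n .
\]
On $I_n$ the orbit is unique, and its velocity is a constant nonzero multiple of $Ja_n$, proportional to $b_n$. For $b_n$ large it leaves $I_n$ at a point $y_{n+1}\notin(n+1)C$. On $I_n$ the function $\phi(t,\cdot)$ vanishes on $nC$. So $\phi(\cdot,x)$ is bounded for each $x$, and these intervals contribute nothing to $E(C)$. Finally, set $\phi=\eps|x|^2$ on $[2,3]$, which ensures $(B_2)$.

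The orbit is unbounded on $[0,2)$, so $J_2$ has no zero. Yet $E(C)\le\lambda^2c+\lambda\eps+\eps\max_C|x|^2$, which is arbitrarily close to $c/4$. This completes the proof of Theorem \ref{main}.\done

\begin{remark}\label{periodic}\rm
For periodic orbits, Proposition \ref{half} applies with $\kappa=2c$ and $b=0$, by the definition of $c$. So $(B_2)$ and $\osc_C\phi\le c(C)$ suffice. This is optimal for every $C$: in the first example, replace $\zeta$ by the closed curve made of $\zeta$ and $-\zeta$, run at double speed, and replace $c$ by $2c$.
\end{remark}

\section{Hamiltonian systems with quadratic growth}

\subsection{The range of the first principle}

\paragraph{Proof of Theorem \ref{quad}, Part (1):} Let $\beta T<\theta_k$. Choose a finite $k'\ge0$ with $\beta T<\theta_{k'}$, such that $k'<k$ if $k>0$ and $k'=0$ if $k=0$. Then $\psi\ge\frac{k'}2|x|^2-b$ for some $b$. By Proposition \ref{chord}, the first hypothesis of Proposition \ref{half} holds for $C=B_R$ and $\kappa=\theta_{k'}R^2$. The second holds for $R$ large, since $\osc_{B_R}\phi\le\frac12\beta TR^2+O(1)$.

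For the converse it is enough to treat $T=1$ and $\beta=\theta_k$. Take $\psi=\frac k2|x|^2$, let $z(t)=e^{\beta tJ}a$ with $|a|=1$, and set
\[
\phi(t,x)=\frac\beta2|x|^2+\arctan\ip{z(t)}x .
\]
This function is convex because $|\arctan''|\le1<\beta$, and the data are admissible. For a solution $u$, \eqref{rot} and \eqref{green} would give $\int_0^1(1+\ip zu^2)^{-1}dt=0$, which is absurd.\done

The same $\phi$, with $\beta=\pi$ and $a\in\R^N\times\{0\}$, admits no solution of \eqref{HS}, \eqref{BC2} when $\psi$ is the indicator function of $\R^N\times\{0\}$. Indeed, both endpoints of $u$ and of $z$ then lie in this subspace, so the right side of \eqref{green} again vanishes. The best constant in Part (3) is therefore at most $\pi$.

\subsection{The second principle at and beyond $\beta=\frac\pi{2T}$}

We prove together the existence assertion of Part (2), in any dimension, and Part (3). Take $T=\pi$ and $G=G_2$. If one of these statements fails, there is a sequence of admissible data $(\phi_n,\psi_n)$, with constants $\beta_n\to\frac12$, for which $J_2$ has no zero, and one of the following holds:
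\begin{itemize}
\item[(a)] the data do not depend on $n$, and $\beta_n=\frac12$;
\item[(b)] $N\le2$.
\end{itemize}
Replace the $n$th data by $\rho_n^{-2}\phi_n(t,\rho_nx)$ and $\rho_n^{-2}\psi_n(\rho_nx)$. This preserves $\beta_n$ and the absence of solutions, and it divides
\[
\eps_n=\int_0^\pi(\alpha_n+\gamma_n)\,dt+G_n(0,0)
\]
by $\rho_n^2$. We choose $\rho_n\ge1$ so that, after rescaling, $\eps_n\to0$. From now on we mostly omit the index $n$. All limits are as $n\to\infty$, and we pass to subsequences freely.

\paragraph{Step 1: Approximate solutions at every scale.} For $j=1,2,\dots$, apply Lemma \ref{fixed} with $\tau(w)=1/\max\{1,4^{-j}\|Kw\|_\infty\}$. We get $w_j$, $m_j$ and $v_j=\tau_jKw_j$ with $F_{v_j}(w_j,m_j)=0$. As $J_2$ has no zero, $\tau_j<1$, and so $\|v_j\|_\infty=4^j$. With $u_j=v_j+m_j$, the equation $F_{v_j}(w_j,m_j)=0$ reads
\begin{equation}\label{split}
\int_0^\pi\big[\phi(t,u_j)+\alpha\big]+\int_0^\pi\Big[\phi^*(t,w_j)+\gamma-\frac{|w_j|^2}{2\beta}\Big]+\big[G(Dw_j,Jm_j)+G(0,0)\big]+\frac{\|w_j\|_2^2}{2\beta}-\tau_jQ(w_j)=\eps_n .
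\end{equation}
The three brackets are nonnegative. Since $\tau_jQ(w_j)\le4^j\|w_j\|_1$, the function $w_j$ stays bounded in $L^2$. Moreover $\|w_j\|_1\ge2\cdot4^j$.

The operator $K$ on $L^2(0,\pi;X)$ is diagonalized by the functions $e^{\ell tJ}a$ with $\ell$ odd, the eigenvalues being $1/\ell$. Hence $\|w\|_2^2-Q(w)$ is at least $\frac23$ times the squared distance from $w$ to $\{e^{tJ}a;\ a\in X\}$. It now follows from \eqref{split} that its first three terms tend to zero, that $\tau_j\to1$, and that this distance tends to zero for $w=w_j$. By a diagonal argument there are vectors $a_j$ with $|a_j|=4^j$ such that, for all $j$,
\begin{gather*}
w_j\to e^{tJ}a_j\ \text{ in }L^2,\qquad v_j\to e^{tJ}a_j\ \text{ uniformly},\qquad G(Dw_j,Jm_j)\to0,\\
\phi(t,u_j)\to0\quad\text{and}\quad\phi^*(t,w_j)\to|a_j|^2\ \text{ in }L^1 .
\end{gather*}

\paragraph{Step 2: Comparison of two scales.} By compactness of the unit sphere, we can fix $i<j$ such that the angle between $a_i$ and $a_j$ is at most $\pi/3$. Then $\ip{a_i}{a_j}\ge2|a_i|^2$. For $k,l\in\{i,j\}$, put $f_{kl}(t)=\ip{w_k(t)}{m_l}$. Fenchel's inequality gives
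\[
f_{kl}\le\phi(t,u_l)+\phi^*(t,w_k)-\ip{w_k}{v_l},
\]
with equality if $k=l$. The right side tends to $|a_k|^2-\ip{a_k}{a_l}$ in $L^1$. So the positive parts of the $f_{kl}$ are bounded in $L^1$, and
\begin{equation}\label{fij}
f_{ii}\to0,\qquad f_{jj}\to0,\qquad\big(f_{ij}+|a_i|^2\big)_+\to0\qquad\text{in }L^1 .
\end{equation}
A function $t\mapsto\ip{e^{tJ}a_i}z$ takes opposite values at $0$ and $\pi$, so it cannot stay below $-|a_i|^2$. Consequently,
\begin{equation}\label{nolimit}
\text{no subsequence of $f_{ij}$ converges in $L^1$ to a function $\ip{e^{tJ}a_i}z$ with $z\in X$.}
\end{equation}
In particular, $|m_j|\to\infty$.

This already rules out case (a). Indeed, let $\Gamma$ correspond to the original, unscaled data. Since $\beta=\frac12$, \eqref{split} shows that $\Gamma(\rho_nv_j,\rho_nDw_j,\rho_nm_j)\le\rho_n^2\eps_n$, which does not depend on $n$. By convexity $\Gamma(v_j,Dw_j,m_j)$ is bounded above, and so $m_j$ is bounded by Lemma \ref{mbound}.

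\paragraph{Step 3: Case (b).} Put $x_k=m_k-\frac12Dw_k$ and $y_k=J(m_k+\frac12Dw_k)$, so that $\psi(x_k)+\psi^*(y_k)\to0$. Since $\psi(x)+\psi^*(y)\ge-\eps_n$ for all $x$ and $y$, we get $\ip{y_k}{x_l}\le\psi(x_l)+\psi^*(y_k)\le o(1)$ for $\{k,l\}=\{i,j\}$. Expanding these two inequalities gives
\begin{equation}\label{bdry}
\Big|\ip{Jm_i}{m_j}-\frac14\ip{JDw_i}{Dw_j}\Big|\le\frac12\int_0^\pi(f_{ij}+f_{ji})\,dt+o(1).
\end{equation}
As their positive parts are bounded, all the $f_{kl}$ are therefore bounded in $L^1$, and $\ip{Jm_i}{m_j}$ is bounded.

Let $P_k$ be the plane spanned by $a_k$ and $Ja_k$. If vectors $z$ tend to infinity while $\ip{w_k}z$ stays bounded in $L^1$, then every limit of $z/|z|$ is orthogonal to $P_k$. Applied to $m_j$, this gives a unit vector orthogonal to both of the $J$-invariant planes $P_i$ and $P_j$. Hence $N=2$ and $P_i=P_j=:P$.

Let $M$ be the longer of the vectors $m_i,m_j$, and write the other one as $sM+z$, with $z\perp M$ and $s\to s_\infty\in[-1,1]$. Then $\ip{w_i}M$ and $\ip{w_i}z$ are bounded in $L^1$, and $\ip{JM}z$ is bounded. If $z$ were unbounded, the limit directions $\hat M$ and $\hat z$ would give three orthonormal vectors $\hat M,J\hat M,\hat z$ in the plane $P^\perp$. So we may assume that $z\to z_\infty$.

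If $M=m_i$, then $f_{ij}=sf_{ii}+\ip{w_i}z\to\ip{e^{tJ}a_i}{z_\infty}$, contrary to \eqref{nolimit}. If $M=m_j$, then
\[
sf_{ij}=f_{ii}-\ip{w_i}z\to-\ip{e^{tJ}a_i}{z_\infty}.
\]
By \eqref{nolimit} we must have $s_\infty=0$. The limit is then zero, so $z_\infty\perp P$. It follows that $f_{ji}=sf_{jj}+\ip{w_j}z\to0$. By \eqref{fij}, the right side of \eqref{bdry} is at most $-\frac\pi2|a_i|^2+o(1)$, a contradiction.\done

\subsection{An example with three degrees of freedom}

To finish the proof of Theorem \ref{quad}, we construct admissible data with $N\ge3$ and $\beta T$ arbitrarily close to $\frac\pi2$, for which $J_2$ has no zero.

Identify $\R^2$ with $\mathbb C$, with its real scalar product and imaginary unit $\mathrm i$. Fix $\lambda\in(0,1)$ and set
\[
\nu=\frac{1-\lambda^2}{\lambda^3},\qquad q_r=\lambda re^{\mathrm i\lambda\log r},\qquad\xi_r=\mathrm i\nu q_r\qquad(r>0).
\]
On $\R\times\mathbb C$ consider the convex function
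\[
f(Z,\xi)=\sup_{r>0}\Big\{rZ+\ip{q_r}\xi-\Big(1-\frac{\lambda^2}2\Big)r^2\Big\}.
\]

\begin{lemma}\label{spiral}
The function $f$ is nonnegative and nondecreasing in $Z$, and
\begin{equation}\label{fbounds}
(Z+\lambda|\xi|)_+-e^{4\pi/\lambda}\le f(Z,\xi)\le\frac{(|Z|+\lambda|\xi|)^2}{4-2\lambda^2}.
\end{equation}
Moreover, $(s,q_s)\in\partial f(s,\xi_s)$ for every $s>0$.
\end{lemma}

\paragraph{Proof:} Monotonicity and the upper bound are immediate, and letting $r\to0$ gives $f\ge0$. For the lower bound, choose $r\in[1,e^{2\pi/\lambda}]$ with $\ip{q_r}\xi=\lambda r|\xi|$.

It remains to show that the supremum defining $f(s,\xi_s)$ is attained at $r=s$. With $\sigma=\log(s/r)$ we have $\ip{q_r}{\xi_s}=-(1-\lambda^2)rs\,\lambda^{-1}\sin\lambda\sigma$. After division by $rs$, the required inequality becomes
\[
(1-\lambda^2)\Big(\sinh\sigma-\frac{\sin\lambda\sigma}\lambda\Big)\le\cosh\sigma-1 .
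\]
For $\sigma\le0$ the left side is nonpositive. For $\sigma\ge0$ it is at most
\[
(1-\lambda^2)(\sinh\sigma-\sigma)+\lambda^2\frac{\sigma^3}6\le\sinh\sigma-\sigma\le\cosh\sigma-1,
\]
where the last step is $e^{-\sigma}\ge1-\sigma$.\done

Let first $N=3$, and write $u=((x,\xi),(y,\eta))$ with $x,y\in\R$ and $\xi,\eta\in\mathbb C$. Let $\psi$ be the indicator function of the subspace
\[
V=\Big\{y=0,\ \eta=\frac{\mathrm i\pi}{2\nu}\xi\Big\}.
\]
On the time interval $[-\lambda,\pi]$ define
\[
\phi(t,u)=\begin{cases}\frac14\dist(u,V)^2&\text{if }t<0,\\[2pt] f(1+x\cos t+y\sin t,\ \xi)&\text{if }t\ge0.\end{cases}
\]
By \eqref{fbounds}, condition $(B_1)$ holds for every $\beta>\frac{1+\lambda^2}{2-\lambda^2}$. Since $T=\pi+\lambda$, the product $\beta T$ can be made arbitrarily close to $\frac\pi2$. Up to an additive constant, $\int\phi(t,u)\,dt$ is bounded below by
\[
\dist(u,V)+\int_0^\pi(x\cos t+y\sin t+\lambda|\xi|)_+\,dt .
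\]
This is continuous and positively homogeneous in $u$, and it vanishes only at $u=0$. So $(B_2)$ holds, and $(B_3)$ is obvious.

Suppose that $u$ solves \eqref{HS}, \eqref{BC2}. It starts in $V$, so it is constant on $[-\lambda,0]$ and $u(0)\in V$. The terminal condition $Ju(\pi)\in V^\perp$ means that $y(\pi)=0$ and $\eta(\pi)=-\frac{\mathrm i\pi}{2\nu}\xi(\pi)$. On $[0,\pi]$, put $Z=1+x\cos t+y\sin t$. The equations are
\[
\dot x=-\rho\sin t,\quad\dot y=\rho\cos t,\quad\dot\xi=0,\quad\dot\eta=q,\qquad\text{where }(\rho(t),q(t))\in\partial f(Z(t),\xi).
\]
Note that $\rho\ge0$. Denote averages over $[0,\pi]$ by a bar. The boundary conditions on $\eta$ give $\xi=\mathrm i\nu\bar q$. Also $\dot Z=-x\sin t+y\cos t$, so that
\[
\ddot Z+Z=1+\rho,\qquad\dot Z(0)=\dot Z(\pi)=0 .
\]
Hence $\bar Z=1+\bar\rho$, and by Poincar\'e's inequality on $[0,\pi]$,
\[
\int_0^\pi(\rho-\bar\rho)(Z-\bar Z)\,dt=\int_0^\pi\big[(Z-\bar Z)^2-\dot Z^2\big]dt\le0 .
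\]
Take $s=\bar\rho+\frac12>0$. The vector $\xi-\xi_s=\mathrm i\nu(\bar q-q_s)$ is orthogonal to $\bar q-q_s$. Lemma \ref{spiral} and the monotonicity of $\partial f$ therefore give
\[
0\le\int_0^\pi\big[(\rho-s)(Z-s)+\ip{q-q_s}{\xi-\xi_s}\big]dt\le\pi(\bar\rho-s)(\bar Z-s)=-\frac\pi4,
\]
which is a contradiction. If $N>3$, regard $\R^3\times\R^3$ as a subspace of $X$, and keep the same $V$ and the same formula for $\phi$. The argument is unchanged.\done

\subsection{Applications}

Theorem \ref{main} applies directly to superquadratic Hamiltonians. For instance, let $\phi(t,x)=\frac14|x|^4+\ip{h(t)}x$ with $h\in L^{4/3}$, and let $\psi$ attain its minimum at $0$. Then \eqref{HS}, \eqref{BC1} has a solution as soon as, for one $R>0$,
\[
\frac T4R^4+R\int_0^T|h|\,dt+\frac34\int_0^T|h|^{4/3}dt\le\frac\pi2R^2 .
\]
The same holds for \eqref{BC2} with $\frac\pi4R^2$ on the right.

A translation in path space removes $(B_2)$, $(B_3)$ and the lower bound on $\phi$.

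\begin{corollary}
Set
\[
\sigma=\liminf_{R\to\infty}\frac2{R^2}\int_0^T\max_{|x|\le R}\phi(t,x)\,dt,\qquad k=\liminf_{|x|\to\infty}\frac{2\psi(x)}{|x|^2}.
\]
Suppose that $i=1$ and $\sigma<\theta_k$, or that $i=2$ and $\sigma<\frac\pi2$. Then $J_i$ has a zero in $A^1_X$, provided there is an arc $u_0$ such that
\[
J_i(u_0)<\infty\qquad\text{and}\qquad J_i(u_0+m)\to+\infty\ \text{ as }|m|\to\infty,\ m\in X .
\]
If $\phi(t,\cdot)$ is strictly convex, this condition is also necessary.
\end{corollary}

\paragraph{Proof:} Let $(x_0,y_0)$ be $(d_{u_0},-Jm_{u_0})$ if $i=1$, and $(u_0(0),Ju_0(T))$ if $i=2$. Then $u\mapsto J_i(u_0+u)$ is the functional $J_i$ associated with
\[
\tilde\phi(t,x)=\phi(t,u_0(t)+x)+\ip{J\dot u_0(t)}x,\qquad\tilde\psi(x)=\psi(x_0+x)-\ip{y_0}x .
\]
These data have the same $\sigma$ and $k$, because $u_0$ is bounded and $\dot u_0\in L^1$. By assumption they satisfy $(H_1)$ and $(H_2)$. Along a sequence of radii tending to infinity we thus have $\osc_{B_R}\tilde\phi=(\frac\sigma2+o(1))R^2$. For $i=2$ we apply Proposition \ref{quarter}. For $i=1$ we apply Propositions \ref{chord} and \ref{half} as in Section 3.1.

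Conversely, let $J_i(u_0)=0$. The function $m\mapsto J_i(u_0+m)$ is convex and lower semi-continuous. If $\phi(t,\cdot)$ is strictly convex, its only minimizer is $0$, so it is coercive.\done

\end{document}
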